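\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\operatorname}

\title{A direct proof of the concave into convex embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cristofaro-Gardiner proved that the interior of a four-dimensional concave toric domain embeds symplectically into the interior of a convex one exactly when ECH capacities allow it. We give a simpler proof, which enlarges a given embedding by means of a dimension count and an elementary gluing lemma for taming forms. It does not use the ball packing theorem, singular inflation, the Gromov--McDuff theorem, or the connectivity of spaces of embeddings.
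\end{abstract}

\section{Introduction}

\subsection{The main theorem}

Hutchings \cite{qech} assigned to each symplectic four-manifold $X$ its \emph{ECH capacities}
\[ 0=c_0(X)\le c_1(X)\le c_2(X)\le\cdots, \]
none of which can decrease under a symplectic embedding. This paper concerns a class of problems for which there is no other obstruction.

Let $\mu(z_1,z_2)=(\pi|z_1|^2,\pi|z_2|^2)$. A region $\Omega\subset\R^2_{\ge0}$ determines the \emph{toric domain} $X_\Omega=\mu^{-1}(\Omega)\subset\C^2$. Note that $X_{r\Omega}=\sqrt r\,X_\Omega$. The triangle $\Delta(a)$ with vertices $(0,0),(a,0),(0,a)$ gives the ball $B(a)$.

We call $\Omega$ and $X_\Omega$ \emph{concave} if $\Omega$ is the region under the graph of a convex function $f:[0,a]\to[0,b]$ with $f(0)=b$ and $f(a)=0$. We call them \emph{convex} if $\Omega$ is the closed convex region enclosed by the axes and a convex curve from $(a,0)$ to $(0,b)$. Here $a,b>0$. As in \cite{cg}, the curve need not be a graph, and no smoothness or rationality is assumed.

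\begin{theorem}[Cristofaro-Gardiner \cite{cg}]\label{thm:main}
Suppose that $\Omega_1$ is concave and $\Omega_2$ is convex. Then $\op{int}(X_{\Omega_1})$ embeds symplectically into $\op{int}(X_{\Omega_2})$ if and only if
\begin{equation}\label{eqn:hyp}
c_k(\op{int}(X_{\Omega_1}))\le c_k(\op{int}(X_{\Omega_2}))\qquad\text{for all }k\ge0.
\end{equation}
\end{theorem}

Our aim is a new proof of this theorem.

\subsection{Outline of the argument and earlier work}

The proof in \cite{cg} builds on McDuff's work on ellipsoids \cite{m1,m2}. It has four stages:
\begin{enumerate}
\item The sharpness of ECH capacities for ball packings turns \eqref{eqn:hyp} into a packing of a ball.
\item The singular inflation of McDuff and Opshtein \cite{mo} turns the packing into a symplectic form on a blowup of $\C P^2$ containing two chains of spheres.
\item A neighborhood theorem for the chains and the Gromov--McDuff characterization of $\R^4$ turn this form into an embedding of a compact domain.
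\item Singular inflation in families shows that such embeddings are unique up to isotopy, so that one can pass to the open domain.
\end{enumerate}
The generalization in \cite{cmm}, to targets that need not touch the axes, also reduces the problem to ball packings.

We keep the blowup and its two chains, but use none of the theorems in this list. We start from an embedding of a small copy of the domain, blow it up, and fix an almost complex structure $J$. The inequalities \eqref{eqn:hyp} show directly that the cohomology class of a larger embedding is positive on all $J$-holomorphic curves. A dimension count represents a multiple of this class by embedded curves.

The rest is done by one elementary lemma on gluing forms that tame $J$ (Lemma~\ref{lem:glue}). Applied along the curves, it performs the inflation. Applied along the chains, it makes the inflated form a constant multiple of the original form near each chain. Since all of these forms tame $J$, Moser's argument applies to a straight line of forms on the target. The resulting larger embedding \emph{extends} the one we started with, so no uniqueness theorem is needed in the limit. The curves are never perturbed, and it does not matter how they meet the chains.

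The results that we quote are Taubes' existence theorem for holomorphic curves, the basic intersection and transversality theory of such curves, the formal properties of ECH capacities, and Traynor's embedding of a ball. They are stated in \S\ref{sec:curves} and \S\ref{sec:ech}. In particular, the proof still relies on Seiberg--Witten theory.

Several ingredients are adapted from earlier work. The blowup is that of \cite{m1,cg}, and \S\ref{sec:ech} follows Hutchings' treatment of ball packings \cite{qech,pnas} together with the packing argument in \cite{cg}. The count in Proposition~\ref{prop:curves} is a short form of an argument of Biran \cite{biran}, Dorfmeister--Li \cite{dl} and Dorfmeister--Li--Wu \cite[Lem.~2.6]{dlw}; the condition $(H-K)\cdot S>0$ that drives it appears in \cite{dl,dlw}. Inflation of taming forms, with a logarithmic cutoff, is due to McDuff \cite{m3} and Chakravarthy--Payette--Pinsonnault \cite{cpp}. Obtaining embeddings from taming forms and Moser's argument goes back to McDuff--Polterovich \cite{mp}, and Lemma~\ref{lem:glue} is a tame counterpart of the K\"ahler gluing constructions in \cite{wn,ev,evans}. Opshtein \cite{op} used Liouville forms with poles along curves to construct embeddings in a different way. What we add is the use of a single gluing lemma both to inflate and to blow down, and the extension argument that this permits.

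\subsection{Extending embeddings}

By a symplectic embedding of a compact set we mean one that is defined on an open neighborhood of it. Theorem~\ref{thm:main} will follow quickly from the next statement.

\begin{proposition}\label{prop:extend}
Let $\Omega_1$ be concave and $\Omega_2$ convex, and assume \eqref{eqn:hyp}. If $0<s<s'<1$, then every symplectic embedding $X_{s\Omega_1}\to\op{int}(X_{\Omega_2})$ is the restriction of a symplectic embedding $X_{s'\Omega_1}\to\op{int}(X_{\Omega_2})$.
\end{proposition}

Only the interiors of the domains matter in Theorem~\ref{thm:main}, so throughout we take each region to be the closure of its interior. A concave (respectively convex) region is then $\{g\le1\}$, where the \emph{gauge} $g$ is a continuous concave (respectively convex) function on $\R^2_{\ge0}$, homogeneous of degree one and positive away from the origin. In particular $\op{int}(X_\Omega)=\bigcup_{s<1}X_{s\Omega}$.

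\section{Polygons and their weights}

\subsection{Cutting corners}

Let $v$ be a vertex of a convex polygon, possibly unbounded, at which the primitive inward normals $\nu,\nu'$ form a basis of $\Z^2$. A \emph{cut of size} $a>0$ at $v$ intersects the polygon with the half-plane $(\nu+\nu')\cdot(x-v)\ge a$. We require $a$ to be less than the affine lengths of the two edges at $v$. The triangle removed is the image of $\Delta(a)$ under an integral affine transformation, and the two new vertices can be cut again.

\begin{definition}
An \emph{admissible concave polygon} $Q$ is the union of the closed triangles removed from $\R^2_{\ge0}$ by a finite nonempty sequence of cuts of rational sizes $a_i$. An \emph{admissible convex polygon} $P$ is what remains of $\Delta(b)$, with $b$ rational, after finitely many cuts of rational sizes $b_j$, none at the origin. We call $(a_i)$ and $(b;b_j)$ the \emph{weights}.
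\end{definition}

\begin{lemma}\label{lem:approx}
If $\Omega$ is concave or convex and $\tau>1$, there is an admissible polygon $\Omega'$ of the same type with $\Omega\subset\Omega'\subset\tau\Omega$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the convex set $\{g\ge1\}$ in the concave case and $\{g\le1\}$ in the convex case, and put $h(\nu)=\inf_{x\in\Gamma}\nu\cdot x$. Start with the normals $(1,0)$ and $(0,1)$, together with $(-1,-1)$ in the convex case. Repeatedly insert the sum of each pair of adjacent normals, omitting the pair $(1,0),(0,1)$ in the convex case. By the Euclidean algorithm, every primitive vector in the subdivided sectors eventually appears. So the polygons $\Gamma_n$, defined by $\nu\cdot x\ge h(\nu)$ for the first $n$ normals, decrease to $\Gamma$. By Dini's theorem the corresponding gauges converge to $g$ uniformly on compact sets.

Every line $\nu\cdot x=h(\nu)$ touches $\Gamma$. Hence $\Gamma_n$ is obtained by a sequence of cuts, except that some sizes and edge lengths may vanish. The sizes and the finite edge lengths are linear in the numbers $h(\nu)$. They are all positive for some polygon with the same normals, as one sees by making cuts of rapidly decreasing size. Adding a small multiple of that polygon's numbers to the $h(\nu)$ makes them all positive, and a further small perturbation makes them rational. Thus $g$ is a locally uniform limit of gauges of admissible polygons. A rational rescaling gives the inclusions.
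\end{proof}

\subsection{The key theorem}

The geometric content of the paper is the following result, which does not mention ECH.

\begin{theorem}\label{thm:key}
Let $Q$ and $P$ be admissible concave and convex polygons, with weights $(a_i)$ and $(b;b_j)$, and let $R>1$. Suppose that for all nonnegative integers $d,m_i,n_j$,
\begin{equation}\label{eqn:num}
\begin{gathered}
\sum_i m_i(m_i+1)+\sum_j n_j(n_j+1)\le d(d+3)\\
\Longrightarrow\quad R\sum_i m_ia_i+\sum_j n_jb_j\le db.
\end{gathered}
\end{equation}
Then for $1<r<R$, every symplectic embedding $\phi:X_Q\to\op{int}(X_P)$ extends to a symplectic embedding $X_{rQ}\to\op{int}(X_P)$.
\end{theorem}

We fix $Q$, $P$ and $\phi$ for the next two sections.

\section{Embeddings and taming forms}

In this section we reduce Theorem~\ref{thm:key} to finding a taming form in a suitable cohomology class.

\subsection{The blowup}\label{sec:blowup}

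Let $Y_P$ and $Y_Q$ be the symplectic toric manifolds whose moment polygons are $P$ and the closure of $\R^2_{\ge0}\setminus Q$. A cut of size $a$ corresponds to blowing up a ball $B(a)$. So $Y_P$ is an iterated blowup of $\C P^2$, with lines of area $b$, and $Y_Q$ is an iterated blowup of $\C^2$. The edges that are not on the axes give chains of spheres $D_P\subset Y_P$ and $D_Q\subset Y_Q$, and
\[ Y_P\setminus D_P=\op{int}(X_P),\qquad Y_Q\setminus D_Q=\C^2\setminus X_Q. \]

Use $\phi$ to carry out the blowups for $Q$ inside $Y_P$. This gives a symplectic blowup $(M,\omega)$ of $\C P^2$ containing $D=D_Q\sqcup D_P$, with
\[ M\setminus D=\op{int}(X_P)\setminus\phi(X_Q). \]
Near $D_Q$ and $D_P$ the manifold $M$ is identified with $Y_Q$ and $Y_P$. We also write $\omega$ for the standard form on $\C^2$.

We identify homology with cohomology by Poincar\'e duality. Let $L$ be the class of a line, and let $E_i$ and $\widehat E_j$ be the exceptional classes of the cuts for $Q$ and $P$. They form an orthogonal basis of $H_2(M;\Z)$, and the canonical class is $K=-3L+\sum E_i+\sum\widehat E_j$. Put
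\[ A_q=bL-q\sum_i a_iE_i-\sum_j b_j\widehat E_j, \]
so that $[\omega]=A_1$. The components of $D_Q$ lie in the span of the $E_i$, and those of $D_P$ lie in the span of $L$ and the $\widehat E_j$. So on regular neighborhoods of the chains,
\begin{equation}\label{eqn:restrict}
A_q=q[\omega]\ \text{ near }D_Q,\qquad A_q=[\omega]\ \text{ near }D_P.
\end{equation}
Also, $L$ is a positive combination of the components of $D_P$, because $D_P$ is the total transform of the line at infinity.

Choose an $\omega$-compatible almost complex structure $J_0$ that is torus invariant near $D$. Each component of $D$ is fixed by a circle in the torus, and is therefore $J_0$-holomorphic. From now on, $J$ is an $\omega$-compatible almost complex structure that equals $J_0$ at the points of $D$.

\subsection{Gluing taming forms}

A \emph{taming form} is a closed two-form $\eta$ with $\eta(v,Jv)>0$ for all $v\ne0$. Taming forms are symplectic, and they form a convex cone. Norms below refer to a fixed metric on $M$.

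\begin{definition}
Let $Z\subset M$ be compact, with open neighborhood $N$. A one-form $\gamma$ on $N\setminus Z$ has a \emph{positive pole} along $Z$ if there is a smooth function $\rho$ on $N\setminus Z$, tending to $-\infty$ at $Z$, such that $\gamma+d\rho\circ J$ is bounded near $Z$.
\end{definition}

This property is preserved if we multiply $\gamma$ by a positive constant or add a smooth form on $N$. To verify it, we will use the following observation. Let $w$ be a smooth complex-valued function with $0$ as a regular value, and suppose that $dw$ is complex linear at the points of $\{w=0\}$. Then $dw\circ J-i\,dw=O(|w|)$. Dividing by $w$ and taking real parts gives
\begin{equation}\label{eqn:local}
d\arg w+(d\log|w|)\circ J=O(1).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $\eta$ be a taming form on $M$ and $\sigma$ a taming form on $N$. Suppose that $\eta-\sigma=d\gamma$ on $N\setminus Z$, where $\gamma$ has a positive pole along $Z$. Then there is a taming form $\eta'$ on $M$ that equals $\sigma$ near $Z$ and $\eta$ outside $N$. On $N$ it is $\sigma+d(\chi\gamma)$, where $\chi$ is a function that vanishes near $Z$ and equals $1$ outside a compact subset of $N$.
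\end{lemma}

\begin{proof}
Fix a compact neighborhood $N'\subset N$ of $Z$. Fix also a smooth nondecreasing function $f$ with $f=0$ on $(-\infty,-2]$ and $f=1$ on $[-1,\infty)$. For large $T$, let $\chi=f(\rho/T)$ on $N'\setminus Z$. This function vanishes near $Z$ and equals $1$ near $\partial N'$; extend it by $1$ outside $N'$. Then $\sigma+d(\chi\gamma)$ extends by $\eta$ to a closed form $\eta'$ on $M$, and on $N'\setminus Z$,
\begin{equation}\label{eqn:glue}
\eta'=(1-\chi)\sigma+\chi\eta+\frac{f'(\rho/T)}{T}\,d\rho\wedge\gamma.
\end{equation}
The form $\beta=\gamma+d\rho\circ J$ is bounded on $N'\setminus Z$. Completing squares,
\begin{align*}
(d\rho\wedge\gamma)(v,Jv)&=d\rho(v)^2+d\rho(v)\beta(Jv)+d\rho(Jv)^2-d\rho(Jv)\beta(v)\\
&\ge-\tfrac14\left(\beta(Jv)^2+\beta(v)^2\right).
\end{align*}
So on $(v,Jv)$ the last term of \eqref{eqn:glue} is at least $-C|v|^2/T$, while the first two terms together are at least $\epsilon|v|^2$. The constants $C$ and $\epsilon>0$ do not depend on $T$. Hence $\eta'$ is taming for large $T$.
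\end{proof}

\subsection{From a taming form to a larger embedding}

Let $\lambda=x_1\,d\theta_1+x_2\,d\theta_2$ be the standard primitive of $\omega$ on $\C^2$, where $x=\mu(z)$ and $\theta_1,\theta_2\in\R/\Z$ are the angles. It defines primitives $\lambda_Q$ and $\lambda_P$ of $\omega$ on punctured neighborhoods of $D_Q$ and $D_P$ in $M$.

\begin{lemma}\label{lem:poles}
The forms $\lambda_Q$ and $-\lambda_P$ have positive poles along $D_Q$ and $D_P$ respectively.
\end{lemma}

\begin{proof}
Each edge $e$ of the moment polygon of $Y_Q$ or $Y_P$ is given by the vanishing of a function $\ell_e(x)=\nu_e\cdot x-h_e$, where $\nu_e$ is the primitive inward normal. On the axes $h_e=0$. For all other edges, $h_e>0$ in the case of $Y_Q$ and $h_e<0$ in the case of $Y_P$.

If $e$ and $e'$ meet at a vertex, define new angles by $\theta=\vartheta_e\nu_e+\vartheta_{e'}\nu_{e'}$. The function $w_e=\sqrt{\ell_e/\pi}\,\exp(2\pi i\vartheta_e)$ and the analogous $w_{e'}$ are the usual Darboux coordinates at that vertex, and such charts cover the toric manifold. In this chart
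\begin{align*}
\lambda&=(\ell_e+h_e)\,d\vartheta_e+(\ell_{e'}+h_{e'})\,d\vartheta_{e'}\\
&=\frac{h_e}{2\pi}\,d\arg w_e+\frac{h_{e'}}{2\pi}\,d\arg w_{e'}+(\text{a smooth form}).
\end{align*}
If $h_e\neq0$, then $\{w_e=0\}$ lies in $D$, and at its points $J$ commutes with the rotations of $w_e$. So $J$ preserves both coordinate planes and acts on the $w_e$-plane by $\pm i$. The sign is positive because $\omega$ tames $J$. Thus \eqref{eqn:local} applies to $w_e$, and in both cases we can take $\rho=\frac1{4\pi}\sum_e|h_e|\log\ell_e$.
\end{proof}

\begin{proposition}\label{prop:moser}
Let $u_Q>r>1>u_P$. Suppose that $M$ has a taming form $\eta$ whose class restricts to $u_Q[\omega]$ near $D_Q$ and to $u_P[\omega]$ near $D_P$. Then $\phi$ extends to a symplectic embedding $X_{rQ}\to\op{int}(X_P)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} On disjoint neighborhoods of the two chains, write $\eta=u_Q\omega+d\beta_Q$ and $\eta=u_P\omega+d\beta_P$, with $\beta_Q$ and $\beta_P$ smooth. On the punctured neighborhoods,
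\[ \eta-r\omega=d\big((u_Q-r)\lambda_Q+\beta_Q\big),\qquad \eta-\omega=d\big((1-u_P)(-\lambda_P)+\beta_P\big). \]
Both primitives have positive poles by Lemma~\ref{lem:poles}. Applying Lemma~\ref{lem:glue} along each chain gives a taming form $\eta'$ equal to $r\omega$ near $D_Q$ and to $\omega$ near $D_P$.

\emph{Step 2.} Let $U=\op{int}(X_P)$. Restrict $\eta'$ to $M\setminus D=U\setminus\phi(X_Q)$, and extend it over $\phi(X_Q)$ by $r\omega$. This gives a smooth closed form on $U$, still denoted $\eta'$, that equals $\omega$ outside a compact set. The forms
\[ \omega_t=(1-t)\omega+t\eta',\qquad 0\le t\le1, \]
are symplectic. Indeed, they tame $J$ away from $\phi(X_Q)$, and near $\phi(X_Q)$ they equal $r_t\omega$, where $r_t=1+t(r-1)$.

Since $U$ is open and star-shaped, $H^2_c(U;\R)=0$. So $\eta'-\omega=d\xi$ with $\xi$ compactly supported. On a contractible neighborhood of $\phi(X_Q)$, the form $\xi-(r-1)\phi_*\lambda$ is closed, hence exact. After subtracting from $\xi$ the differential of a compactly supported function, we may assume that $\xi=(r-1)\phi_*\lambda$ near $\phi(X_Q)$.

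\emph{Step 3.} Let $\psi_t$ be the flow of the compactly supported vector field $V_t$ defined by $\iota_{V_t}\omega_t=-\xi$. Then $\psi_t^*\omega_t=\omega$. In the coordinates given by $\phi$, we have $V_t(z)=-\frac{r-1}{2r_t}z$ on $X_Q$. As $X_Q$ is star-shaped, it follows that
\begin{equation}\label{eqn:flow}
\psi_t(\phi(z))=\phi(z/\sqrt{r_t})\qquad\text{for }z\in X_Q.
\end{equation}
For $z$ in a neighborhood of $X_{rQ}=\sqrt r\,X_Q$, define
\[ \Phi(z)=\psi_1^{-1}\big(\phi(z/\sqrt r)\big). \]
The map $z\mapsto\phi(z/\sqrt r)$ pulls back $\eta'=r\omega$ to $\omega$, and $\psi_1^{-1}$ pulls back $\omega$ to $\eta'$. So $\Phi$ is a symplectic embedding into $U$. By \eqref{eqn:flow}, it agrees with $\phi$ on $X_Q$.
\end{proof}

\section{Inflation along embedded curves}

We now construct the form required by Proposition~\ref{prop:moser}.

\subsection{Review of holomorphic curves}\label{sec:curves}

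A \emph{curve} is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. For a homology class $H$, and for a curve $C$ whose domain has genus $g$, put
\[ I(H)=H\cdot H-K\cdot H,\qquad \op{ind}(C)=2g-2-2K\cdot C. \]
Both numbers are even. We use three standard facts.

\begin{enumerate}
\item[(C1)] \emph{Positivity of intersections and adjunction} \cite[\S2.6]{ms}. Distinct curves have nonnegative intersection number. Every curve satisfies $\op{ind}(C)\le I(C)$, with equality if and only if it is embedded.

\item[(C2)] \emph{Transversality} \cite[\S2.1]{wendl}. For a generic compatible $J$ equal to $J_0$ on $D$, the curves of a given genus and class that are not contained in $D$ form a manifold of dimension $\op{ind}$. In particular, such curves have $\op{ind}\ge0$.

\item[(C3)] \emph{Existence}. Let $H$ be an integral class in a symplectic blowup of $\C P^2$, with $I(H)\ge0$ and $(H-K)\cdot[\omega]>0$. For any compatible $J$ and any $I(H)/2$ points, $H$ is a combination, with positive integer coefficients, of curves whose union contains these points.
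\end{enumerate}

The last fact is Taubes' theorem \cite{taubes} combined with the wall crossing formula \cite{km}; see also \cite{liliu}. Briefly, $K-H$ has negative area and so has vanishing Seiberg--Witten invariant, and wall crossing then shows that the invariant of $H$ is nonzero.

We fix $J$ as in (C2).

\subsection{Finding embedded curves}

The components of $D$ need not satisfy $\op{ind}\ge0$, and this is the reason for singular inflation in \cite{cg}. The next argument shows that they cause no trouble for large multiples of a strictly positive class.

\begin{proposition}\label{prop:curves}
Suppose that $A\in H_2(M;\Q)$ satisfies $A\cdot A>0$, $A\cdot[\omega]>0$, and $A\cdot C>0$ for every curve $C$. Then $A$ is a positive linear combination of embedded curves of positive self-intersection.
\end{proposition}

\begin{proof}
Choose $k$ so large and divisible that $H=kA$ is integral, satisfies the hypotheses of (C3), and has
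\begin{equation}\label{eqn:HK}
(H-K)\cdot S>0\qquad\text{for each component $S$ of $D$.}
\end{equation}
Choose $I(H)/2$ generic points in $M\setminus D$. Then any curve $C\not\subset D$ passes through at most $\op{ind}(C)/2$ of them. This follows from (C2) and Sard's theorem, because curves with $n$ marked points form countably many manifolds, of dimension $\op{ind}+2n$, mapping to $M^n$.

By (C3), we can write $H=\sum l_iC_i+F$. Here the $l_i$ are positive integers, $F$ is a nonnegative combination of components of $D$, and the $C_i\not\subset D$ are distinct curves that together contain all of the points.

We claim that $C_i\cdot C_i\le H\cdot C_i$. If $C_i\cdot C_i\le0$, this holds because $H\cdot C_i>0$. Otherwise (C1) gives $H\cdot C_i\ge l_i\,C_i\cdot C_i\ge C_i\cdot C_i$. It follows that
\[ 0\le\op{ind}(C_i)\le I(C_i)\le(H-K)\cdot C_i. \]
Together with \eqref{eqn:HK}, this yields
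\[ I(H)\le\sum\op{ind}(C_i)\le\sum I(C_i)\le\sum(H-K)\cdot C_i\le(H-K)\cdot H=I(H). \]
So equality holds throughout. Equality in the second place says that each $C_i$ is embedded. In the third it says that $C_i\cdot C_i=H\cdot C_i>0$. In the fourth it forces $F=0$.
\end{proof}

\subsection{Inflation}

We need the following case of the tame inflation lemma \cite{m3,cpp}. It is a second application of Lemma~\ref{lem:glue}.

\begin{lemma}\label{lem:inflate}
Let $\eta$ be a taming form and $C$ an embedded curve with $C\cdot C>0$. Then $[\eta]+t[C]$ contains a taming form for every $t>0$.
\end{lemma}

\begin{proof}
Choose a $J$-invariant complement to $TC$ in $TM|_C$, and give it a Hermitian metric. Identify a neighborhood of $C$ with a disc bundle $p:N\to C$ in this line bundle, by a map whose derivative along $C$ is the identity. Choose a positive area form $\kappa$ on $C$ of total area $C\cdot C$. There is a connection form $\alpha$ on $N\setminus C$, with integral $1$ on the fiber circles, such that $d\alpha=-p^*\kappa$.

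If $w$ is the fiber coordinate in a local unitary trivialization, then $dw$ is complex linear along $C$, and $\alpha-\frac1{2\pi}d\arg w$ is smooth. By \eqref{eqn:local}, $\alpha$ has a positive pole along $C$, with $\rho=\frac1{2\pi}\log|w|$.

Since $dp$ is complex linear along $C$, the closed form $\sigma=\eta+t\,p^*\kappa$ tames $J$ along $C$, hence on $N$ after shrinking $N$. We have $\eta-\sigma=d(t\alpha)$. So Lemma~\ref{lem:glue} gives a taming form $\eta'$ with
\[ \eta'-\eta=t\,d\big((\chi-1)\alpha\big)\qquad\text{on }N\setminus C. \]
The closed form $\eta'-\eta$ is compactly supported in $N$ and has integral $t$ on each fiber. It therefore represents $t[C]$.
\end{proof}

\subsection{Proof of the key theorem}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Choose a rational $q$ with $r<q<R$. We first check that Proposition~\ref{prop:curves} applies to $A_q$.

\emph{Step 1.} We show that $A_q\cdot C>0$ for every curve $C$. For components of $D$ this is \eqref{eqn:restrict}. Otherwise write $[C]=dL-\sum m_iE_i-\sum n_j\widehat E_j$. Since $L$ is a positive combination of components of $D$, we have $d=L\cdot C\ge0$. By (C1) and (C2),
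\[ 0\le I(C)=d(d+3)-\sum m_i(m_i+1)-\sum n_j(n_j+1). \]
This inequality persists if we replace each negative $m_i$ or $n_j$ by zero. Hence \eqref{eqn:num} gives
\[ A_R\cdot C=db-R\sum m_ia_i-\sum n_jb_j\ge0. \]
Also $A_1\cdot C=\int_C\omega>0$. The class $A_q$ lies strictly between $A_1$ and $A_R$, so $A_q\cdot C>0$.

\emph{Step 2.} We show that $A_q\cdot A_q$ and $A_q\cdot[\omega]$ are positive. Let $y\in\R^n$ list the numbers $Ra_i$ and $b_j$. For $t>0$, apply \eqref{eqn:num} with multiplicities $\lfloor ty_l\rfloor$ and $d=\lceil t|y|\rceil+n$. This is allowed, since
\[ \sum_l ty_l(ty_l+1)\le t^2|y|^2+nt|y|\le d(d+3). \]
We obtain $\sum y_l\lfloor ty_l\rfloor\le db$. Dividing by $t$ and letting $t\to\infty$ gives $|y|\le b$. As $1<q<R$,
\[ A_q\cdot A_1\ge A_q\cdot A_q>A_R\cdot A_R=b^2-|y|^2\ge0. \]

\emph{Step 3.} By Proposition~\ref{prop:curves}, $A_q$ is a positive combination of embedded curves of positive self-intersection. Start with $\omega$, apply Lemma~\ref{lem:inflate} to each curve in turn, and rescale. For every $t>0$ this gives a taming form in the class $(A_1+tA_q)/(t+2)$. By \eqref{eqn:restrict}, this class restricts to $u_Q[\omega]$ near $D_Q$ and to $u_P[\omega]$ near $D_P$, where
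\[ u_Q=\frac{1+tq}{t+2},\qquad u_P=\frac{1+t}{t+2}<1. \]
For large $t$ we have $u_Q>r$, and Proposition~\ref{prop:moser} gives the extension.
\end{proof}

\section{Sharpness of ECH capacities}

\subsection{The numerical condition}\label{sec:ech}

We use the following properties of ECH capacities, all from \cite{qech}.

\begin{enumerate}
\item[(E1)] If $X$ embeds symplectically into $X'$, then $c_k(X)\le c_k(X')$.
\item[(E2)] $c_k(X,r\omega)=r\,c_k(X,\omega)$ for $r>0$.
\item[(E3)] $c_{k+l}(X\sqcup X')\ge c_k(X)+c_l(X')$.
\item[(E4)] $c_k(\op{int}(B(a)))=da$ when $d(d+1)/2\le k\le d(d+3)/2$.
\end{enumerate}

We also use Traynor's embedding \cite{traynor}, \cite[Lem.~1.8]{concave}: if $T\subset\R^2_{\ge0}$ is the image of $\Delta(a)$ under an integral affine transformation, then every ball $B(a')$ with $a'<a$ embeds symplectically into $\mu^{-1}(\op{int}(T))$. By (E1) and (E4), it follows that for every integer $m\ge0$,
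\begin{equation}\label{eqn:traynor}
c_{m(m+1)/2}\big(\mu^{-1}(\op{int}(T))\big)\ge ma.
\end{equation}

\begin{lemma}\label{lem:ech}
Let $Q$ and $P$ be admissible concave and convex polygons. If $c_k(\op{int}(X_{RQ}))\le c_k(\op{int}(X_P))$ for all $k$, then \eqref{eqn:num} holds.
\end{lemma}

\begin{proof}
Put $k=\sum m_i(m_i+1)/2$ and $l=\sum n_j(n_j+1)/2$, and suppose that $k+l\le d(d+3)/2$. The triangles that make up $RQ$ have disjoint interiors and sizes $Ra_i$. By (E1), (E3) and \eqref{eqn:traynor},
\[ R\sum m_ia_i\le c_k(\op{int}(X_{RQ}))\le c_k(\op{int}(X_P)). \]
Likewise, $P$ and the triangles cut from $\Delta(b)$ have disjoint interiors in $\Delta(b)$, so
\[ c_k(\op{int}(X_P))+\sum n_jb_j\le c_{k+l}(\op{int}(B(b)))\le db. \]
Combining the two lines gives \eqref{eqn:num}.
\end{proof}

\subsection{Passing to the open domain}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $\phi:X_{s\Omega_1}\to\op{int}(X_{\Omega_2})$ be a symplectic embedding. Choose $\tau>1$ so close to $1$ that $\tau^2s'<1$, and that $\phi$ embeds a neighborhood of $X_{\tau s\Omega_1}$ into $\op{int}(X_{\tau^{-1}\Omega_2})$. By Lemma~\ref{lem:approx}, there are admissible polygons $Q$ and $P$ with
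\[ s\Omega_1\subset Q\subset\tau s\Omega_1,\qquad \tau^{-1}\Omega_2\subset P\subset\Omega_2. \]
Then $\phi$ embeds $X_Q$ into $\op{int}(X_P)$. Put $r=s'/s$ and $R=1/(\tau^2s)$, so that $1<r<R$ and $RQ\subset\tau^{-1}\Omega_1$. By (E1), (E2) and \eqref{eqn:hyp},
\[ c_k(\op{int}(X_{RQ}))\le\tau^{-1}c_k(\op{int}(X_{\Omega_1}))\le\tau^{-1}c_k(\op{int}(X_{\Omega_2}))\le c_k(\op{int}(X_P)). \]
By Lemma~\ref{lem:ech} and Theorem~\ref{thm:key}, $\phi|_{X_Q}$ extends to a symplectic embedding $X_{rQ}\to\op{int}(X_P)$. Since $s'\Omega_1\subset rQ$ and $P\subset\Omega_2$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition \eqref{eqn:hyp} is necessary by (E1). Conversely, assume \eqref{eqn:hyp}. Choose $s_0<s_1<\cdots$ tending to $1$, with $s_0>0$ so small that $X_{s_0\Omega_1}\subset\op{int}(X_{\Omega_2})$. Starting from this inclusion, Proposition~\ref{prop:extend} gives symplectic embeddings
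\[ \phi_n:X_{s_n\Omega_1}\to\op{int}(X_{\Omega_2}), \]
each extending the one before. Together they define a symplectic embedding of $\bigcup_nX_{s_n\Omega_1}=\op{int}(X_{\Omega_1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{biran} P. Biran, \emph{A stability property of symplectic packing}, Invent. Math. 136 (1999), 123--155.

\bibitem{cpp} P. Chakravarthy, J. Payette and M. Pinsonnault, \emph{$J$-tamed inflation via tame to compatible deformations}, arXiv:2403.19110.

\bibitem{concave} K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings and V. G. B. Ramos, \emph{Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. 7 (2014), 1054--1076.

\bibitem{cg} D. Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, with an appendix by the author and K. Choi, J. Differential Geom. 112 (2019), 199--232.

\bibitem{cmm} D. Cristofaro-Gardiner, N. Magill and D. McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

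\bibitem{dl} J. G. Dorfmeister and T.-J. Li, \emph{The relative symplectic cone and $T^2$-fibrations}, arXiv:0805.2957.

\bibitem{dlw} J. G. Dorfmeister, T.-J. Li and W. Wu, \emph{Stability and existence of surfaces in symplectic $4$-manifolds with $b^+=1$}, arXiv:1407.1089.

\bibitem{ev} M. Entov and M. Verbitsky, \emph{Unobstructed symplectic packing by ellipsoids for tori and hyperk\"ahler manifolds}, arXiv:1704.00636.

\bibitem{evans} J. D. Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings}, arXiv:2605.27574.

\bibitem{qech} M. Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011), 231--266.

\bibitem{pnas} M. Hutchings, \emph{Recent progress on symplectic embedding problems in four dimensions}, Proc. Natl. Acad. Sci. USA 108 (2011), 8093--8099.

\bibitem{km} P. Kronheimer and T. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.

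\bibitem{liliu} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001), 331--370.

\bibitem{m3} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, in Essays on geometry and related topics, Monogr. Enseign. Math. 38 (2001), 527--556.

\bibitem{m1} D. McDuff, \emph{Symplectic embeddings of $4$-dimensional ellipsoids}, J. Topol. 2 (2009), 1--22.

\bibitem{m2} D. McDuff, \emph{The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. 88 (2011), 519--532.

\bibitem{mo} D. McDuff and E. Opshtein, \emph{Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. 15 (2015), 231--286.

\bibitem{mp} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994), 405--434.

\bibitem{ms} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

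\bibitem{op} E. Opshtein, \emph{Symplectic packings in dimension $4$ and singular curves}, arXiv:1110.2385.

\bibitem{taubes} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996), 845--918.

\bibitem{traynor} L. Traynor, \emph{Symplectic packing constructions}, J. Differential Geom. 42 (1995), 411--429.

\bibitem{wendl} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem{wn} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.

\end{thebibliography}

\end{document}
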